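\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\vect}{\mathrm{Vec}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Inv}{Inv}
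\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}

\title{ {\bf The realization problem for Brauer-Picard groups} }
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every finite group $G$ is the Brauer-Picard group of a
fusion category, and the group of braided autoequivalences of a
modular category. The obstruction class in $H^4(G,\C^{\times})$ can be
prescribed as well. More generally, we determine which homotopy types
classify the outer autoequivalences of a fusion category, and which
ones are finite coverings of a Brauer-Picard space. All of them are
realized by pointed fusion categories.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The Brauer-Picard group $\BrPic(\cC)$ of a fusion category $\cC$ is the
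group of equivalence classes of invertible $\cC$-bimodule categories.
Etingof, Nikshych and Ostrik introduced it in \cite{ENO} in order to
classify graded extensions of $\cC$. In physical terms, $\cC$ describes
a boundary, its Drinfeld center $\cZ(\cC)$ describes the bulk, and
$\BrPic(\cC)$ is the full symmetry group of the bulk \cite{BBCW}. In a
rational conformal field theory whose chiral modules form the category
$\cZ(\cC)$, the same group labels the ways of pairing the two chiral
halves without extending either of them. It has been computed for many
pointed categories \cite{ENO}\cite{NR}\cite{MN} and for many categories
arising from subfactors \cite{GS}\cite{Ed}.

Invertible bimodule categories, their equivalences and the isomorphisms
between these equivalences form a categorical $2$-group. We call its
classifying space $\sB(\cC)$ the {\it Brauer-Picard space} of $\cC$.
The following results of \cite{ENO} (Theorems 1.1 and 1.3, Sections 4
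and 7) are our starting point.

\begin{thm} \label{eno}
Let $\cC$ be a fusion category.
\begin{enumerate}
\item The group $\BrPic(\cC)$ is finite and is canonically isomorphic
to the group $\Aut^{br}(\cZ(\cC))$ of braided autoequivalences. For a
nondegenerate braided fusion category $\cB$, the group $\Pic(\cB)$ of
invertible $\cB$-module categories is canonically isomorphic to
$\Aut^{br}(\cB)$.
\item The homotopy groups of $\sB(\cC)$ are $\pi_1=\BrPic(\cC)$,
$\pi_2=\Inv(\cZ(\cC))$, $\pi_3=\C^{\times}$, and $\pi_i=0$ for $i>3$.
Composition with the Hopf map sends an invertible object to its
self-braiding.
\item For a finite group $K$, the $K$-graded extensions of $\cC$ are
classified by homotopy classes of maps $BK\to \sB(\cC)$.
\end{enumerate}
\end{thm}

The two Postnikov invariants of $\sB(\cC)$ give the obstructions $O_3$
and $O_4$ of extension theory. In physics, $O_4$ is the anomaly of the
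symmetry. Theorem \ref{eno} raises an inverse problem: which finite
groups are Brauer-Picard groups, and which obstruction classes can they
carry? To our knowledge, even the first question has been open.

We prove that every finite group occurs, with every anomaly. For a
finite group $G$ and a class $\lambda\in H^4(G,\C^{\times})$, we
construct infinitely many pointed fusion categories
$\cC=\vect_{\Gamma}^{\omega}$ with
$$
\BrPic(\cC)\cong G, \qquad \Inv(\cZ(\cC))=1, \qquad O_4=\lambda
$$
(Corollary \ref{cor-group}). If $\lambda$ is trivial, then so is
$\omega$. In particular, every finite group is the group of braided
autoequivalences of the untwisted Drinfeld double of a finite group.

This is a special case of a statement about arbitrary homotopy types
(Theorem \ref{main}). The invertible bimodule categories which are
trivial as one-sided module categories form the subgroup $\Out(\cC)$ of
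outer autoequivalences \cite{ENO}\cite{Ga}. Let $\sO(\cC)$ be the
corresponding finite covering of $\sB(\cC)$. We show that the spaces
$\sO(\cC)$ are exactly the connected $3$-types in which $\pi_1$ and
$\pi_2$ are finite and $\pi_3$ is $\C^{\times}$ with the trivial
action. There is no restriction on the action of $\pi_1$ on $\pi_2$ or
on either Postnikov invariant. In our examples, $\BrPic(\cC)$ is the
semidirect product of $\Out(\cC)$ with an explicit group which depends
only on $\pi_2$ and its quadratic form. When $\pi_2\neq 1$, this extra
factor cannot always be removed (Proposition \ref{nondeg}), and we do
not determine the exact list of the spaces $\sB(\cC)$ in that case.

The closest earlier results are of three kinds. First, Nikshych and
Riepel \cite{NR} and Marshall and Nikshych \cite{MN} study
$\BrPic(\vect_{\Gamma}^{\omega})$ through its action on Lagrangian
subcategories of the center, and we follow their method. It exhibits
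three sources of symmetry: outer automorphisms of $\Gamma$, the group
$H^2(\Gamma,\C^{\times})$, and abelian normal subgroups of $\Gamma$.
Second, Cornulier and Sambale showed that every finite group is the
outer automorphism group of a finite group (see \cite{Sa}), and Entin
and Tsang \cite{ET} realized every finite group as a normalizer
quotient in a symmetric group. Such results concern only the first of
the three sources. Third, examples with nontrivial $O_3$ or $O_4$ are
known \cite{FV}\cite{CGPW}. In fact, by the method of Wang, Wen and
Witten \cite{WWW} and Tachikawa \cite{Ta}, every class in
$H^4(G,\C^{\times})$ is the anomaly of an action of $G$ on a finite
gauge theory. One kills the class in an extension of $G$ with abelian
kernel and takes the kernel as the gauge group. The full symmetry group
of that theory is then a finite orthogonal group, rather than $G$.

To remove the unwanted symmetries, we have to kill the class in a
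finite extension whose kernel has no homology in degrees $1$ and $2$.
For such an extension, inflation is injective up to degree $3$. We show
that every class of degree $4$ can nevertheless be killed (Proposition
\ref{kill}). The proof imitates a topological join by an amalgam of
finite groups. The idea of using groups without homology as cones goes
back to Kan and Thurston \cite{KT} and to Baumslag, Dyer and Heller
\cite{BDH}, whose groups are infinite. Two wreath products then remove
the unwanted automorphisms and abelian normal subgroups, without
changing the homology in degrees $1$ and $2$.

The paper has three sections. Section 1 contains the group-theoretic
constructions. In Section 2, we use them to express each of the
$3$-types above as the classifying space of the self-equivalences of a
$2$-type. In Section 3, we pass to fusion categories and prove the
realization theorems.

Conventions: fusion categories are defined over $\C$, and we refer to
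\cite{EGNO} for their general theory. The group $\C^{\times}$ is
discrete. Homology has integer coefficients. Spaces are based and have
the homotopy type of CW complexes. We write $\Inv(\cB)$ for the group
of isomorphism classes of invertible objects of $\cB$, and $Z(\Gamma)$
for the center of a group $\Gamma$. An $E$-group is a group on which
$E$ acts by automorphisms.

\section{Finite models of $2$-types}

In this section, we present a finite homotopy $2$-type by finite
groups, and improve the presentation in three steps.

\subsection{Superperfect groups}

A group $N$ is called {\it superperfect} if $H_1(N)=H_2(N)=0$. In this
case $H^1(N,\C^{\times})$ and $H^2(N,\C^{\times})$ are trivial. We need
two classical families of examples \cite{At}. The group $SL_n(\F_p)$ is
superperfect for $n\geq 5$. The group $Sp_{2r}(\F_2)$, for $r\geq 4$, is
simple and superperfect, and all its automorphisms are inner.

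\begin{lemma} \label{sp}
\begin{enumerate}
\item An extension of a superperfect group by a superperfect group is
superperfect.
\item Let $N$ be a superperfect group, possibly infinite, and let $K$
be a normal subgroup of finite index. Then $N/[N,K]$ is finite and
superperfect.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, the Lyndon-Hochschild-Serre spectral sequence has no
nonzero term of total degree $1$ or $2$.

In the second case, the five-term exact sequence gives
\begin{equation} \label{five}
H_2(N/L)\cong L/[N,L]
\end{equation}
for every normal subgroup $L$ of $N$. Taking $L=K$, we see that
$K/[N,K]$ is finite. Since $N$ is perfect, the three subgroups lemma
gives $[N,K]=[[N,N],K]\subset [N,[N,K]]$. Hence the right side of
(\ref{five}) is trivial for $L=[N,K]$. Finally, every quotient of $N$
is perfect.
\end{proof}

\begin{lemma} \label{central}
Let $E$ be a finite group and $M$ a finite $E$-module. There is a
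finite superperfect $E$-group $S$ with $E$-submodules
$M\subset \widetilde{M}\subset Z(S)$ such that
$H^n(E,\widetilde{M})=0$ for all $n>0$.
\end{lemma}
\begin{proof}
A cyclic group of order $d$ embeds in the center of $SL_n(\F_p)$ if
$d$ divides $n$ and $p\equiv 1 \pmod n$. Taking a product of such
groups with $n\geq 5$, we embed the abelian group $M$ in the center of
a finite superperfect group $S_0$. Put $S=\Map(E,S_0)$ and
$\widetilde{M}=\Map(E,M)$, with the action $(g\cdot f)(x)=f(xg)$. The
module $\widetilde{M}$ is coinduced, and $a\mapsto (x\mapsto x\cdot a)$
is an equivariant embedding of $M$ in it.
\end{proof}

Let $U$ be an $E$-group and $e$ a normalized $2$-cocycle of $E$ with
values in $Z(U)$. We denote by $U\times_e E$ the set $U\times E$ with
the group law
\begin{equation} \label{twisted}
(u,g)(v,h)=(u\,(g\cdot v)\,e(g,h),\,gh).
\end{equation}

\subsection{Superperfect models}

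A {\it finite $2$-type} is a connected space $\bar{X}$ such that
$G=\pi_1(\bar{X})$ and $A=\pi_2(\bar{X})$ are finite and
$\pi_i(\bar{X})=0$ for $i>2$. It is determined by $G$, the $G$-module
$A$ and a class $\kappa\in H^3(G,A)$.

\begin{defn}
A {\it finite model} of $\bar{X}$ is a finite group $E$ together with
a map $p:BE\to \bar{X}$ which is surjective on fundamental groups.
\end{defn}

The homotopy fiber of $p$ is $B\Gamma$ for a finite group $\Gamma$,
which we call the {\it fiber group} of the model. It fits into an exact
sequence
\begin{equation} \label{crossed}
1\longrightarrow A\longrightarrow \Gamma
\stackrel{\partial}{\longrightarrow} E\longrightarrow G
\longrightarrow 1,
\end{equation}
and $\partial$ is a crossed module. That is, $E$ acts on $\Gamma$, the
map $\partial$ is equivariant, and $\partial(\gamma)$ acts on $\Gamma$
as conjugation by $\gamma$. In particular, $A$ is central in $\Gamma$.
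Conversely, every finite crossed module (\ref{crossed}) whose class in
$H^3(G,A)$ is $\kappa$ arises from a finite model of $\bar{X}$
\cite{MW}\cite{Lo}. We say that a model is {\it superperfect} if its
fiber group is superperfect.

\begin{lemma} \label{pull}
Let $(E,p)$ be a superperfect model, and let $f:E'\to E$ be a
surjection of finite groups with superperfect kernel. Then
$(E',p\circ Bf)$ is a superperfect model.
\end{lemma}
\begin{proof}
The new homotopy fiber is the homotopy pullback of $B\Gamma\to BE$
along $Bf$. So the new fiber group is $\Gamma\times_E E'$, which is an
extension of $\Gamma$ by the kernel of $f$. Apply Lemma \ref{sp}.
\end{proof}

\begin{prop} \label{first}
Every finite $2$-type has a superperfect model.
\end{prop}
\begin{proof}
Apply Lemma \ref{central} to the $G$-module $A$. This gives
$A\subset \widetilde{A}\subset Z(S)$. Since $H^3(G,\widetilde{A})=0$,
a normalized cocycle representing $\kappa$ is the coboundary $\delta e$
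of a normalized $2$-cochain $e$ with values in $\widetilde{A}$. The
image $\bar{e}$ of $e$ in $\widetilde{A}/A$ is a cocycle. Put
$$
E=(S/A)\times_{\bar{e}} G, \qquad \partial(s)=(sA,1), \qquad
(sA,g)\cdot t=s\,(g\cdot t)\,s^{-1}
$$
for $s,t\in S$ and $g\in G$. The last formula defines an action of $E$
on $S$, because $\widetilde{A}$ is central. It makes
$\partial:S\to E$ a crossed module with kernel $A$ and cokernel $G$.
The section $g\mapsto (1,g)$ has factor set $\bar{e}$, and $e$ is a
lift of $\bar{e}$ to $S$. Hence the class of this crossed module is
$[\delta e]=\kappa$ (see \cite{Br}, Section IV.5).
\end{proof}

\subsection{Cohomology classes of degree four}

We use the fact that a finitely generated virtually free group $D$ is
{\it good} in the sense of Serre (\cite{Se}, Section I.2.6; see also
\cite{GJZ}, Section 3). In particular, for all $n$ and $m$, inflation
gives an isomorphism
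\begin{equation} \label{good}
\varinjlim_{K} H^n(D/K,\Z/m)\cong H^n(D,\Z/m),
\end{equation}
where $K$ runs over the normal subgroups of finite index.

\begin{prop} \label{kill}
Let $E$ be a finite group and $\mu\in H^4(E,\C^{\times})$. There is a
surjection of finite groups $f:E'\to E$ with superperfect kernel such
that $f^*\mu$ is trivial.
\end{prop}
\begin{proof}
Let $m=|E|$. Since $m$ annihilates $\mu$, the class $\mu$ is the image
of a class $\mu_0\in H^4(E,\Z/m)$. It is enough to kill $\mu_0$.

We first write $\mu_0$ as a cup product. Let $\Lambda=(\Z/m)[E]$, and
choose an exact sequence of finite $\Lambda$-modules
$$
0\longrightarrow M\longrightarrow \Lambda^{b}\longrightarrow \Lambda
\longrightarrow \Z/m\longrightarrow 0.
$$
Let $e\in \Ext^2_{\Lambda}(\Z/m,M)=H^2(E,M)$ be its class. The sequence
splits over $\Z/m$, so $M$ is projective over $\Z/m$. Therefore
$\Ext^2_{\Lambda}(M,\Z/m)=H^2(E,M')$, where $M'=\Hom(M,\Z/m)$. By
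dimension shifting, the Yoneda product with $e$ is an isomorphism from
this group onto $H^4(E,\Z/m)$. Up to sign, it is the cup product for
the evaluation pairing. Hence
\begin{equation} \label{cup}
\mu_0=e\cup e' \qquad \mbox{for some } e'\in H^2(E,M').
\end{equation}
We use the same letters for normalized cocycles representing $e$ and
$e'$.

By Lemma \ref{central}, there are finite superperfect $E$-groups $S$
and $S'$ whose centers contain $M$ and $M'$ respectively. In the
notation (\ref{twisted}), put
\begin{align*}
D_0&=(M\times M')\times_{(e,e')}E, \\
D_1&=(S\times M')\times_{(e,e')}E, \\
D_2&=(M\times S')\times_{(e,e')}E,
\end{align*}
and let $D=D_1*_{D_0}D_2$. As an amalgam of finite groups, $D$ is
finitely generated and virtually free. Let $N$ be the kernel of the
natural surjection $D\to E$.

We claim that $N$ is superperfect. Since $D_0$ maps onto $E$, the group
$N$ is transitive on the edges of the Bass-Serre tree of $D$. Hence
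$$
N=(S\times M')*_{M\times M'}(M\times S').
$$
By the K\"unneth formula, the projections induce isomorphisms
$H_i(S\times M')\cong H_i(M')$ and $H_i(M\times S')\cong H_i(M)$ for
$i=1,2$. So the Mayer-Vietoris sequence reads
\begin{align*}
&H_2(M\times M')\to H_2(M')\oplus H_2(M)\to H_2(N) \\
&\hspace{2cm}\to M\times M'\to M'\oplus M\to H_1(N)\to 0.
\end{align*}
The first map is surjective, and the map $M\times M'\to M'\oplus M$ is
bijective. This proves the claim.

Next we show that $\mu_0$ vanishes on $D$. The projection $D_1\to E$
factors through $M'\times_{e'}E$, so $e'$ vanishes on $D_1$. In the
same way, $e$ vanishes on $D_2$. The space $BD$ is the union of two
subcomplexes $BD_1$ and $BD_2$. Thus $e$ lifts to $H^2(BD,BD_2;M)$ and
$e'$ lifts to $H^2(BD,BD_1;M')$. The product of these lifts lies in
$H^4(BD,BD_1\cup BD_2;\Z/m)=0$. By (\ref{cup}), $\mu_0$ vanishes on
$D$.

By (\ref{good}), $\mu_0$ already vanishes on $D/K$ for some normal
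subgroup $K\subset N$ of finite index in $D$. The subgroup $[N,K]$ is
normal in $D$ and is contained in $K$. Put $E'=D/[N,K]$. Then $\mu_0$
vanishes on $E'$, and the kernel $N/[N,K]$ of $E'\to E$ is finite and
superperfect by Lemma \ref{sp}.
\end{proof}

\subsection{Rigid models}

\begin{defn} \label{rigid}
A finite model $(E,p)$ with fiber group $\Gamma$ is {\it rigid} if the
following conditions hold:
\begin{enumerate}
\item $\Gamma$ is superperfect;
\item every abelian normal subgroup of $\Gamma$ is contained in $A$;
\item the action of $E$ on $\Gamma$ gives an isomorphism
$E\to\Aut(\Gamma)$;
\item an automorphism of $\Gamma$ which preserves every conjugacy class
is inner.
\end{enumerate}
\end{defn}

For a rigid model, we have $Z(\Gamma)=A$ and $\Out(\Gamma)=G$. The
construction of rigid models rests on the following standard Lemma.

\begin{lemma} \label{wreath}
Let $T$ be a nonabelian finite simple group with $\Out(T)=1$. Let
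$\Omega$ be a nonempty finite set, $L$ a subgroup of $\Sym(\Omega)$,
and $\widehat{L}$ the normalizer of $L$ in $\Sym(\Omega)$. Then
$N=T^{\Omega}\rtimes L$ has no nontrivial abelian normal subgroup, and
conjugation gives an isomorphism
$T^{\Omega}\rtimes\widehat{L}\to\Aut(N)$.
\end{lemma}
\begin{proof}
The group $W=T^{\Omega}\rtimes\Sym(\Omega)$ is the automorphism group
of $T^{\Omega}$. In particular, $T^{\Omega}$ has trivial centralizer in
$W$. So a nontrivial normal subgroup of $N$ meets $T^{\Omega}$
nontrivially, and therefore contains one of its simple factors. This
proves the first assertion. It also shows that $T^{\Omega}$ is the
product of the minimal normal subgroups of $N$.

Hence an automorphism $\alpha$ of $N$ preserves $T^{\Omega}$, and acts
on it as a unique $w\in W$. For $n\in N$, the elements $\alpha(n)$ and
$wnw^{-1}$ act in the same way on $T^{\Omega}$, so they are equal. Thus
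$\Aut(N)$ is the normalizer of $N$ in $W$, which is
$T^{\Omega}\rtimes\widehat{L}$.
\end{proof}

\begin{prop} \label{aut}
Let $N_0$ be a normal subgroup of a finite group $E_0$. There is a
surjection of finite groups $E_2\to E_0$, with superperfect kernel of
arbitrarily large order, such that the preimage $N_2$ of $N_0$ has the
following properties:
\begin{enumerate}
\item $N_2$ has no nontrivial abelian normal subgroup;
\item conjugation gives an isomorphism $E_2\to\Aut(N_2)$;
\item an element of $E_2$ which preserves every conjugacy class of
$N_2$ lies in $N_2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Omega_0$ be the set $E_0$ with the left regular action, and let
$T=Sp_{2r}(\F_2)$ with $r\geq\max(4,|E_0|)$. Consider the groups
$$
N_1=T^{\Omega_0}\rtimes N_0\ \subset\ E_1=T^{\Omega_0}\rtimes E_0
\ \subset\ W=T^{\Omega_0}\rtimes\Sym(\Omega_0).
$$
The group $T$ has $r$ conjugacy classes of maximal parabolic subgroups,
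and these subgroups are self-normalizing. Choose pairwise nonconjugate
ones $P_x$, $x\in\Omega_0$, and put
$P=\prod_x P_x\subset T^{\Omega_0}$. An element of $W$ which normalizes
$P$ cannot permute the factors nontrivially. So $P$ is its own
normalizer in $W$.

Let $\Omega_1$ be the set of $E_1$-conjugates of $P$. The kernel of the
action of $E_1$ on $\Omega_1$ is a normal subgroup of $T^{\Omega_0}$
contained in $P$, so it is trivial. We regard $E_1$ as a subgroup of
$\Sym(\Omega_1)$, and claim that it is the full normalizer of $N_1$.

Let $\sigma\in\Sym(\Omega_1)$ normalize $N_1$. By Lemma \ref{wreath},
the automorphism of $N_1$ induced by $\sigma$ is conjugation by some
$w\in W$. The stabilizer in $N_1$ of a point $Q\in\Omega_1$ is the
subgroup $Q$ itself. Comparing the stabilizers of $Q$ and $\sigma(Q)$,
we obtain
\begin{equation} \label{sigma}
\sigma(Q)=wQw^{-1} \qquad \mbox{for all } Q\in\Omega_1.
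\end{equation}
In particular, $wPw^{-1}$ is an $E_1$-conjugate of $P$. Since $P$ is
self-normalizing in $W$, we have $w\in E_1P=E_1$. Now (\ref{sigma})
says that $\sigma=w$, and the claim follows.

Let $U=Sp_{2s}(\F_2)$, where $s\geq 4$ is so large that $U$ has at
least $|\Omega_1|$ conjugacy classes. Put
$$
E_2=U^{\Omega_1}\rtimes E_1, \qquad N_2=U^{\Omega_1}\rtimes N_1.
$$
The kernel of $E_2\to E_0$ is $U^{\Omega_1}\rtimes T^{\Omega_0}$. It is
superperfect by Lemma \ref{sp}, and its order tends to infinity with
$s$. The first two properties follow from the claim and Lemma
\ref{wreath}.

For the third property, choose $u\in U^{\Omega_1}$ with pairwise
nonconjugate coordinates. Its centralizer in $E_2$ is contained in
$U^{\Omega_1}$, hence in $N_2$. So an element of $E_2$ which preserves
the $N_2$-class of $u$ lies in $N_2$.
\end{proof}

\begin{thm} \label{model}
Let $\bar{X}$ be a finite $2$-type and
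$\lambda\in H^4(\bar{X},\C^{\times})$. Then $\bar{X}$ has rigid models
$(E,p)$, with fiber groups of arbitrarily large order, such that
$p^*\lambda$ is trivial.
\end{thm}
\begin{proof}
Take the model given by Proposition \ref{first}, and apply Proposition
\ref{kill} to the pullback of $\lambda$. By Lemma \ref{pull}, we obtain
a superperfect model $(E_0,p_0)$ on which $\lambda$ is trivial. Apply
Proposition \ref{aut} to the kernel $N_0$ of $E_0\to G$. By Lemma
\ref{pull} again, $E=E_2$ is a superperfect model on which $\lambda$ is
trivial. Its fiber group satisfies $\Gamma/A=N_2$. Since $N_2$ has no
nontrivial abelian normal subgroup, the second condition of Definition
\ref{rigid} holds, and $A=Z(\Gamma)$.

An automorphism of $\Gamma$ which is trivial on $N_2$ has the form
$\gamma\mapsto\gamma\phi(\gamma)$ for a homomorphism
$\phi:\Gamma\to A$. It is trivial because $\Gamma$ is perfect. So the
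second map in
$$
E\longrightarrow\Aut(\Gamma)\longrightarrow\Aut(N_2)
$$
is injective. The composite is bijective, so both maps are bijective.
Finally, an element of $E$ which preserves the classes of $\Gamma$
preserves those of $N_2$. It therefore lies in $N_2=\partial(\Gamma)$
and acts on $\Gamma$ by an inner automorphism.
\end{proof}

\begin{rema}
Eilenberg and Mac Lane \cite{EM} realized every class in $H^3(G,A)$ as
the obstruction of an outer action of $G$ on a group with center $A$.
For finite $G$ and $A$, Theorem \ref{model} shows that this group can
be chosen finite, with $G$ as its entire outer automorphism group.
\end{rema}

\section{Homotopy-theoretic formulation}

In this section, we introduce the homotopy types to be realized, and
use rigid models to identify each of them with a classifying space of
self-equivalences.

\subsection{Admissible spaces}

\begin{defn}
An {\it admissible space} is a connected space $X$ with an
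identification $\pi_3(X)=\C^{\times}$, such that $\pi_1(X)$ and
$\pi_2(X)$ are finite, $\pi_1(X)$ acts trivially on $\pi_3(X)$, and
$\pi_i(X)=0$ for $i>3$. An {\it equivalence} of admissible spaces is a
homotopy equivalence which respects the identifications.
\end{defn}

An admissible space $X$ is the homotopy fiber of a map
$\bar{X}\to K(\C^{\times},4)$, where $\bar{X}$ is a finite $2$-type. It
is thus given by the data
\begin{equation} \label{data}
G=\pi_1(X), \quad A=\pi_2(X), \quad \kappa\in H^3(G,A), \quad
\lambda\in H^4(\bar{X},\C^{\times}),
\end{equation}
and these data are arbitrary. Composition with the Hopf map is a
quadratic form $q:A\to\C^{\times}$.

For a fusion category $\cC$, the group $\pi_3(\sB(\cC))$ consists of
scalars, on which linear functors act trivially. By Theorem \ref{eno},
$\sB(\cC)$ and all its connected coverings are therefore admissible.

\subsection{Spaces of self-equivalences}

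For a finite group $\Gamma$ and $\omega\in H^3(\Gamma,\C^{\times})$,
let $Y(\Gamma,\omega)$ be the total space of the principal
$K(\C^{\times},2)$-fibration over $B\Gamma$ classified by $\omega$.
For $Y=Y(\Gamma,\omega)$, we denote by $\hAut(Y)$ the monoid of those
homotopy self-equivalences of $Y$ which induce the identity on
$\pi_2(Y)=\C^{\times}$, and by $\hAut_*(Y)$ the submonoid of based
ones. Every fibration with fiber $Y$ and trivial monodromy on
$\pi_2(Y)$ is a pullback of the universal one \cite{Ma}:
\begin{equation} \label{universal}
Y\longrightarrow B\hAut_*(Y)\longrightarrow B\hAut(Y).
\end{equation}
Recall that the fundamental group of the total space of a fibration
acts on the fiber by based homotopy classes of self-equivalences.

\begin{prop} \label{recognize}
Let $\Gamma$ be superperfect and $Y=Y(\Gamma,\omega)$. Let
$Y\to J\to X$ be a fibration of connected spaces with $J$ aspherical.
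Suppose that $\pi_1(J)$ acts trivially on $\pi_2(Y)$, and that its
action on $\pi_1(Y)$ gives an isomorphism $\pi_1(J)\to\Aut(\Gamma)$.
Then the classifying map $X\to B\hAut(Y)$ is a homotopy equivalence.
It is compatible with the boundary isomorphisms from $\pi_3$ to
$\pi_2(Y)$.
\end{prop}
\begin{proof}
The space $\Map_*(Y,B\Gamma)$ is equivalent to the discrete set
$\Hom(\Gamma,\Gamma)$. Each nonempty fiber of
$\Map_*(Y,Y)\to\Map_*(Y,B\Gamma)$ is a torsor over
$\Map_*(Y,K(\C^{\times},2))$. The latter space has
$\pi_0=H^2(Y,\C^{\times})$, $\pi_1=H^1(\Gamma,\C^{\times})=1$, and no
higher homotopy groups. Since $H^2(\Gamma,\C^{\times})=1$, the group
$H^2(Y,\C^{\times})$ embeds in $\Hom(\pi_2(Y),\C^{\times})$. Hence a
based self-map of $Y$ is determined up to homotopy by its effect on
$\pi_1$ and $\pi_2$, and the components of $\Map_*(Y,Y)$ are weakly
contractible. It follows that $B\hAut_*(Y)$ is aspherical, and that its
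fundamental group embeds in $\Aut(\Gamma)$.

The given fibration maps to (\ref{universal}). The composite
$$
\pi_1(J)\longrightarrow\pi_1(B\hAut_*(Y))\hookrightarrow\Aut(\Gamma)
$$
is bijective by assumption. So the map of total spaces is an
equivalence, as is the map of fibers. The long exact sequences show
that the map of bases is an equivalence too. The last assertion is the
naturality of the boundary map.
\end{proof}

From now on, we identify $\pi_3(B\hAut(Y))$ with $\C^{\times}$ by the
boundary map of (\ref{universal}).

\begin{thm} \label{top}
Let $X$ be an admissible space with data (\ref{data}). Let $(E,p)$ be a
rigid model of $\bar{X}$ with fiber group $\Gamma$, such that
$p^*\lambda$ is trivial. Then there are an $\Aut(\Gamma)$-invariant
class $\omega\in H^3(\Gamma,\C^{\times})$ and an equivalence of
admissible spaces
$$
X\simeq B\hAut(Y(\Gamma,\omega)).
$$
If $\lambda$ is trivial, then $\omega$ can be taken trivial.
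\end{thm}
\begin{proof}
Since $p^*\lambda$ is trivial, $p$ lifts to a map $\tilde{p}:BE\to X$.
Let $Y$ be its homotopy fiber. The map from $Y$ to the homotopy fiber
$B\Gamma$ of $p$ is an $E$-equivariant isomorphism on $\pi_1$. The
boundary map $\pi_3(X)\to\pi_2(Y)$ is an $E$-equivariant isomorphism,
and $\pi_i(Y)=0$ for $i>2$. So $E$ acts trivially on
$\pi_2(Y)=\C^{\times}$. The same is true of $\Gamma$, which acts
through $E$. Therefore $Y\simeq Y(\Gamma,\omega)$ for some $\omega$.

The group $E=\Aut(\Gamma)$ acts on $Y$ by based self-equivalences which
are trivial on $\pi_2$, so it fixes $\omega$. Now apply Proposition
\ref{recognize} to $Y\to BE\to X$. If $\lambda$ is trivial, then
$X\simeq\bar{X}\times K(\C^{\times},3)$. Taking the second component of
$\tilde{p}$ to be constant, we get
$Y\simeq B\Gamma\times K(\C^{\times},2)$.
\end{proof}

\section{Categorical realization}

In this section, we compute the Brauer-Picard groups of the pointed
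categories attached to rigid models. Section 3.1 recalls the structure
of their centers. Section 3.2 treats the outer autoequivalences and
Section 3.3 the remaining symmetries. The realization theorems follow
in Section 3.4.

\subsection{Pointed categories and their centers}

Let $\cC=\vect_{\Gamma}^{\omega}$ be the category of $\Gamma$-graded
vector spaces with associator $\omega$. The monoidal automorphisms of
its identity functor form the group $H^1(\Gamma,\C^{\times})$. Its
group $\Aut^{\otimes}(\cC)$ of tensor autoequivalences fits into an
exact sequence (\cite{EGNO}, Section 2.6)
\begin{equation} \label{aut-tensor}
1\longrightarrow H^2(\Gamma,\C^{\times})\longrightarrow
\Aut^{\otimes}(\cC)\longrightarrow\Aut(\Gamma)_{\omega}
\longrightarrow 1,
\end{equation}
where $\Aut(\Gamma)_{\omega}$ is the stabilizer of the class $\omega$.

The center $\cZ=\cZ(\cC)$ is a unitary modular category, described as
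follows \cite{DPR}\cite{NN}. An object is a $\Gamma$-graded vector
space with a twisted action of $\Gamma$ covering conjugation. The
braiding maps $V_g\otimes V'_h$ to $V'_{ghg^{-1}}\otimes V_g$. The
support of a simple object is a conjugacy class. The objects supported
on the class of $g$ correspond to projective representations of the
centralizer of $g$, with a $2$-cocycle determined by $\omega$. The
objects supported at $1$ form a symmetric subcategory
$$
\cL_0=\Rep(\Gamma).
$$
We use the ribbon structure of $\cZ$ with positive dimensions. It is
preserved by all braided autoequivalences, and its twist is trivial on
$\cL_0$.

We also need the principle that a category of boundary conditions is
determined by its bulk algebra. For an indecomposable right
$\cC$-module category $\cM$, the action gives a tensor functor
$\cZ\to\Fun_{\cC}(\cM,\cM)$. Its right adjoint sends the identity
functor to a Lagrangian algebra $L(\cM)$ in $\cZ$. Two such module
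categories are equivalent if and only if their algebras $L(\cM)$ are
isomorphic (\cite{DMNO}, Proposition 4.8; see also \cite{KR}). The
algebra $L(\cC)$ is the algebra $\Fun(\Gamma)$ of functions on
$\Gamma$, which lies in $\cL_0$.

\subsection{Outer autoequivalences}

Recall that $\Out(\cC)\subset\BrPic(\cC)$ consists of the invertible
bimodule categories which are equivalent to $\cC$ as right module
categories. They form a full categorical $2$-subgroup of the
Brauer-Picard $2$-group, whose classifying space is $\sO(\cC)$. The
next Proposition is a topological form of the descriptions of this
$2$-group in \cite{ENO} and \cite{Ga}.

\begin{prop} \label{out}
Suppose that $\Gamma$ is superperfect and that the class $\omega$ is
$\Aut(\Gamma)$-invariant. Then there is an equivalence of admissible
spaces
$$
\sO(\vect_{\Gamma}^{\omega})\simeq
B\hAut(Y(\Gamma,\omega^{\epsilon})),
$$
where the sign $\epsilon=\pm 1$ depends only on orientation
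conventions. Moreover, $\Out(\cC)=\Out(\Gamma)$.
\end{prop}
\begin{proof}Consider the $2$-groupoid of right $\cC$-module categories equivalent
to $\cC$, module equivalences, and isomorphisms of module functors. It
is connected. Since $\Fun_{\cC}(\cC,\cC)\simeq\cC$, the automorphisms
of its object $\cC$ form the categorical group of invertible objects of
$\cC$. So its classifying space $Y$ has $\pi_1=\Gamma$,
$\pi_2=\C^{\times}$, and Postnikov invariant given by $\omega$.

The $2$-group of outer autoequivalences acts on this $2$-groupoid by
the relative tensor product. The Borel construction gives a fibration
\begin{equation} \label{borel}
Y\longrightarrow J\longrightarrow\sO(\cC),
\end{equation}
where $J$ is the classifying space of the stabilizer of $\cC$.

An object of the stabilizer is an invertible bimodule category $\cM$
together with a right module equivalence $\cM\to\cC$. Transporting the
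left action along this equivalence gives a tensor functor
$\phi:\cC\to\Fun_{\cC}(\cC,\cC)\simeq\cC$. Invertibility of $\cM$ means
exactly that $\phi$ is an equivalence (\cite{ENO}, Proposition 4.2). A
$1$-morphism of the stabilizer is a bimodule equivalence together with
an isomorphism from its underlying right module functor to the
identity. This amounts to a monoidal isomorphism $\phi\cong\phi'$. A
$2$-morphism must respect the isomorphisms with the identity, so it is
unique if it exists. Hence the stabilizer is the categorical group of
tensor autoequivalences of $\cC$.

Since $\Gamma$ is superperfect, $J$ is aspherical, and
$\pi_1(J)=\Aut(\Gamma)$ by (\ref{aut-tensor}). This group acts on
$\pi_1(Y)$ through its action on invertible objects. It acts trivially
on $\pi_2(Y)$ by linearity. The boundary map
$\pi_3(\sO(\cC))\to\pi_2(Y)$ identifies the two groups of scalars up to
a fixed sign, which we absorb in $\epsilon$. Now Proposition
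\ref{recognize} applies to (\ref{borel}). The exact sequence
$\Gamma\to\Aut(\Gamma)\to\Out(\cC)\to 1$ of (\ref{borel}) gives the
last assertion.
\end{proof}

The following Lemma is known from \cite{NR} and \cite{MN}. We include
a short proof.

\begin{lemma} \label{stab}
Under the isomorphism $\BrPic(\cC)\cong\Aut^{br}(\cZ)$, the subgroup
$\Out(\cC)$ corresponds to the stabilizer of $\cL_0$.
\end{lemma}
\begin{proof}
The autoequivalence $\Phi$ attached to $\cM$ is defined by requiring
that the right action of $V\in\cZ$ on $\cM$ agree with the left action
of $\Phi(V)$. The left action identifies $\cC$ with
$\Fun_{\cC}(\cM,\cM)$. So the functor $\cZ\to\Fun_{\cC}(\cM,\cM)$ is
$\Phi$ followed by the forgetful functor, and
$L(\cM)\cong\Phi^{-1}(\Fun(\Gamma))$. Thus $\cM\in\Out(\cC)$ if and
only if $\Phi$ preserves the algebra $\Fun(\Gamma)$ up to isomorphism.

In that case $\Phi$ preserves $\cL_0$, which is generated by
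$\Fun(\Gamma)$. Conversely, every braided autoequivalence of
$\Rep(\Gamma)$ preserves $\Fun(\Gamma)$, because $\Rep(\Gamma)$ has
only one symmetric fiber functor up to isomorphism.
\end{proof}

\subsection{The full Brauer-Picard group}

Throughout this subsection, $\Gamma$ is a superperfect finite group all
of whose abelian normal subgroups lie in $A=Z(\Gamma)$.

For $a\in A$, the objects of $\cZ$ supported at $a$ are projective
representations of $\Gamma$. Since $H^1(\Gamma,\C^{\times})$ and
$H^2(\Gamma,\C^{\times})$ are trivial, exactly one of them is
one-dimensional, up to isomorphism. Call it $z_a$. Then $a\mapsto z_a$
is an isomorphism $A\to\Inv(\cZ)$, and the simple objects supported at
$a$ are the $z_a\otimes V$ with $V\in\cL_0$ simple. The double braiding
of $z_a$ with $V$ is the scalar $\chi_V(a)$ by which $a$ acts on $V$.

Let $q(a)$ be the self-braiding of $z_a$, which is also its twist. The
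objects $z_a$ generate a pointed braided subcategory $\cA$. It is
determined up to equivalence by $(A,q)$ (\cite{EGNO}, Section 8.4), and
we write $\Pic(A,q)$ for $\Pic(\cA)$.

\begin{defn}
We denote by $\Sigma(A,q)$ the set of pairs $(H,\Xi)$, where $H$ is a
subgroup of $A$ and $\Xi:H\times H\to\C^{\times}$ is a nondegenerate
bicharacter with $\Xi(h,h)=q(h)$ for all $h\in H$.
\end{defn}

The next argument is a special case of the analysis of Lagrangian
subcategories in \cite{NN}.

\begin{lemma} \label{orbit}
The orbit of $\cL_0$ under $\Aut^{br}(\cZ)$ has at most $|\Sigma(A,q)|$
elements.
\end{lemma}
\begin{proof}
A subcategory $\cL$ in the orbit is symmetric and has dimension
$|\Gamma|$. Its twist is trivial. It has no nontrivial invertible
object, because $\Gamma$ is perfect.

The union $H$ of the supports of its objects is a normal subgroup of
$\Gamma$. For $V,V'\in\cL$, the double braiding on $V_g\otimes V'_h$
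changes the degree of the second factor to $ghg^{-1}$. As the double
braiding is the identity, $H$ is abelian. Hence $H\subset A$, and every
simple object of $\cL$ has the form $z_h\otimes V$ with $h\in H$ and
$V\in\cL_0$.

If $z_h\otimes V$ and $z_h\otimes V'$ are simple objects of $\cL$, then
$V^*\otimes V'$ lies in $\cL$ and so centralizes $\cL$. This means that
$\chi_V$ and $\chi_{V'}$ agree on $H$. We can therefore define
$$
\Xi(h,k)=\chi_V(k)^{-1} \qquad
\mbox{for } z_h\otimes V\in\cL \mbox{ simple and } k\in H.
$$
This is a bicharacter, since $\cL$ is closed under tensor products. The
twist of $z_h\otimes V$ is $q(h)\chi_V(h)$, so $\Xi(h,h)=q(h)$.

For every character $\psi$ of $H$, the sum of $(\dim V)^2$ over the
simple $V\in\cL_0$ with $\chi_V|_H=\psi$ is $|\Gamma|/|H|$. Since
$\dim\cL=|\Gamma|$, it follows that $\cL$ contains {\it all} the
objects $z_h\otimes V$ with $h\in H$ and
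$\chi_V|_H=\Xi(h,\cdot)^{-1}$. So $(H,\Xi)$ determines $\cL$. If
$\Xi(h,\cdot)$ is trivial, then $z_h\in\cL$, and hence $h=1$. Thus
$\Xi$ is nondegenerate.
\end{proof}

If $A$ is trivial, Lemmas \ref{stab} and \ref{orbit} already give
$\BrPic(\cC)=\Out(\cC)$. In general, the other elements of
$\BrPic(\cC)$ come from the simple current algebras of
\cite{KS}\cite{FRS}. We recall the facts we need from \cite{DN},
Section 3.

An algebra $R$ in a braided fusion category is {\it Azumaya} if the two
maps $R\otimes R\to R\otimes R^*$ given by two-sided multiplication are
isomorphisms. One of these maps is formed with the braiding and the
other with its inverse. The Picard group of the category is the group
of Morita classes of separable Azumaya algebras, and each class
contains a connected algebra. For $V\in\cZ$, the right $R$-module
$V\otimes R$ has two left actions, again formed with the braiding and
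with its inverse. Denote the resulting bimodules by $\alpha^{\pm}(V)$.
The autoequivalence $\Phi_R$ attached to an Azumaya algebra $R$ by
Theorem \ref{eno} satisfies
\begin{equation} \label{alpha}
\alpha^{+}(V)\cong\alpha^{-}(\Phi_R(V)).
\end{equation}

\begin{lemma} \label{azumaya}
We have $|\Pic(A,q)|\geq|\Sigma(A,q)|$.
\end{lemma}
\begin{proof}
Let $(H,\Xi)\in\Sigma(A,q)$. The subcategory of $\cA$ generated by $H$
has quadratic form $q|_H$. So it is equivalent, by a functor which is
the identity on $H$, to the category of $H$-graded vector spaces with
trivial associator and braiding $\Xi$. The group algebra $R=\C[H]$ is a
connected separable algebra in this category.

The first two-sided multiplication map sends $g\otimes h$ to the
operator $x\mapsto\Xi(h,x)\,gxh$. In each degree $gh$, its matrix is
$(\Xi(h,x))_{h,x\in H}$, which is invertible. The same argument applies
to the second map. So $R$ is Azumaya.

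The algebra $R$ determines $H$. It also determines $\Xi$, because the
braiding changes the product on $z_g\otimes z_h$ by the factor
$\Xi(g,h)$. In a pointed category, two Morita equivalent connected
separable algebras are conjugate by an invertible object. In the
presence of a braiding, they are then isomorphic. Hence distinct pairs
give distinct elements of $\Pic(A,q)$.
\end{proof}

\begin{prop} \label{semidirect}
We have $\BrPic(\cC)\cong\Pic(A,q)\rtimes\Out(\cC)$, and the order of
$\Pic(A,q)$ is $|\Sigma(A,q)|$.
\end{prop}
\begin{proof}
An Azumaya algebra in $\cA$ is Azumaya in $\cZ$. So $R\mapsto\Phi_R$
defines a homomorphism $\iota:\Pic(A,q)\to\Aut^{br}(\cZ)$. Every
braided autoequivalence $\Psi$ of $\cZ$ preserves $\cA$, and
$\Psi\Phi_R\Psi^{-1}\cong\Phi_{\Psi(R)}$. Hence the image of $\iota$ is
a normal subgroup.

Suppose that $R\in\cA$ is a connected Azumaya algebra and that $\Phi_R$
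preserves $\cL_0$. Let $V\in\cL_0$ be simple, and put $V'=\Phi_R(V)$.
As a map of right $R$-modules, the isomorphism
$V\otimes R\to V'\otimes R$ of (\ref{alpha}) is determined by a
morphism $V\to V'\otimes R$. Both $V$ and $V'$ are supported at $1$,
and the part of $R$ supported at $1$ is $\one$. So this isomorphism has
the form $f\otimes\mathrm{id}_R$.

Its compatibility with the two left actions now says that the double
braiding of $V$ with $R$ is trivial. Thus, if $z_a$ occurs in $R$, then
$a$ acts trivially on every irreducible representation of $\Gamma$.
Hence $a=1$ and $R=\one$.

By Lemma \ref{stab}, we have shown that $\iota$ is injective and that
its image meets $\Out(\cC)$ trivially. Together with Lemmas \ref{orbit}
and \ref{azumaya}, this gives
$$
|\Pic(A,q)|\leq[\BrPic(\cC):\Out(\cC)]\leq|\Sigma(A,q)|
\leq|\Pic(A,q)|.
$$
So equality holds throughout, and the Proposition follows.
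\end{proof}

\subsection{Realization theorems}

\begin{thm} \label{main}
A connected space is homotopy equivalent to $\sO(\cC)$ for some fusion
category $\cC$ if and only if it has the structure of an admissible
space. More precisely, let $X$ be an admissible space with data
(\ref{data}) and quadratic form $q$. Then there are infinitely many
pairwise Morita inequivalent categories $\cC=\vect_{\Gamma}^{\omega}$
such that
\begin{enumerate}
\item $\sO(\cC)\simeq X$ as admissible spaces;
\item $\BrPic(\cC)\cong\Pic(A,q)\rtimes G$, with $G=\Out(\cC)$;
\item $G$ acts faithfully on the set of isomorphism classes of simple
objects of $\cZ(\cC)$.
\end{enumerate}
If $\lambda$ is trivial, then $\omega$ can be taken trivial. If $A$ is
trivial, or more generally if $\Sigma(A,q)$ has only one element, then
$\sB(\cC)\simeq X$.
\end{thm}
\begin{proof}
We saw in Section 2.1 that $\sO(\cC)$ is admissible. Conversely, let
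$X$ be admissible. Theorems \ref{model} and \ref{top} give a rigid
model of $\bar{X}$ with fiber group $\Gamma$, and an invariant class
$\omega_0$ with $X\simeq B\hAut(Y(\Gamma,\omega_0))$. Put
$\omega=\omega_0^{\epsilon}$ and $\cC=\vect_{\Gamma}^{\omega}$.

The first assertion is Proposition \ref{out}. By Theorem \ref{eno}, it
implies that the invertible objects of $\cZ(\cC)$, with their
self-braidings, form the given pair $(A,q)$. So the second assertion is
Proposition \ref{semidirect}.

The support map from simple objects of $\cZ(\cC)$ to conjugacy classes
of $\Gamma$ is surjective and is equivariant for
$\Out(\cC)=\Out(\Gamma)$. Hence the third assertion follows from the
last condition in Definition \ref{rigid}.

The dimension $|\Gamma|$ of $\cC$ is a Morita invariant and can be
taken arbitrarily large, so we obtain infinitely many Morita classes.
The statement on $\omega$ is part of Theorem \ref{top}. Finally, the
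covering $\sO(\cC)\to\sB(\cC)$ has degree $|\Sigma(A,q)|$.
\end{proof}

In particular, the connected finite coverings of Brauer-Picard spaces
are exactly the admissible spaces. Taking $A$ trivial, we obtain the
answer to the question of the Introduction.

\begin{cor} \label{cor-group}
Let $G$ be a finite group and $\lambda\in H^4(G,\C^{\times})$. There
are infinitely many pairwise Morita inequivalent pointed fusion
categories $\cC$ such that
$$
\BrPic(\cC)\cong\Aut^{br}(\cZ(\cC))\cong G,
$$
the center $\cZ(\cC)$ has no nontrivial invertible object, and the
Postnikov invariant of $\sB(\cC)$ is $\lambda$. A homomorphism $f$ from
a finite group $K$ to $G$ comes from a $K$-graded extension of $\cC$ if
and only if $f^*\lambda$ is trivial. For trivial $\lambda$, one can
take $\cC=\vect_{\Gamma}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to the homotopy fiber $X$ of
$\lambda:BG\to K(\C^{\times},4)$. The map $Bf$ lifts to $X$ exactly
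when $f^*\lambda$ is trivial, so the statement on extensions follows
from Theorem \ref{eno}.
\end{proof}

We record what this means for conformal field theory. For a modular
category $\cB$, consider the Lagrangian algebras in
$\cB\boxtimes\cB^{rev}$ which meet each of the two factors only in
$\one$. These are the bulk algebras which extend neither chiral half.
By \cite{DNO}, Section 3, their isomorphism classes correspond
bijectively to the elements $\Phi$ of $\Aut^{br}(\cB)$. The underlying
object is $\bigoplus_V V^*\boxtimes\Phi(V)$, so the modular invariant
is the permutation matrix of $\Phi$.

\begin{cor}
For every finite group $G$, there is a completely rational conformal
net whose representation category has exactly $|G|$ such bulk algebras.
Their modular invariants are distinct, and they form a group of
permutation matrices isomorphic to $G$.
\end{cor}
\begin{proof}
Take $\cB=\cZ(\vect_{\Gamma})$ from Theorem \ref{main}, with $A$ and
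$\lambda$ trivial. Every twisted Drinfeld double of a finite group is
the representation category of a completely rational conformal net
\cite{EG}. The modular invariants are distinct by the third assertion
of Theorem \ref{main}.
\end{proof}

Finally, we show that the normal factor in Theorem \ref{main} is
unavoidable when $q$ is nondegenerate. Let $O(A,q)$ be the group of
automorphisms of $A$ which preserve $q$.

\begin{prop} \label{nondeg}
Let $q$ be a nondegenerate quadratic form on a finite abelian group
$A$. Consider the fusion categories $\cC$ for which the invertible
objects of $\cZ(\cC)$, with their self-braidings, form $(A,q)$. Their
Brauer-Picard groups are exactly the groups $O(A,q)\times G$, where $G$
is an arbitrary finite group.
\end{prop}
\begin{proof}
The pointed part $\cA$ of $\cZ(\cC)$ is nondegenerate. So
$\cZ(\cC)\simeq\cA\boxtimes\cA'$, where $\cA'$ is the centralizer of
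$\cA$ (\cite{EGNO}, Section 8.21). Every braided autoequivalence
preserves both factors and is determined by its restrictions to them.
Since $\Aut^{br}(\cA)=O(A,q)$, we obtain
\begin{equation} \label{product}
\BrPic(\cC)\cong O(A,q)\times\Aut^{br}(\cA').
\end{equation}

Conversely, let $X_q$ be the simply connected admissible space with
quadratic form $q$, and apply Theorem \ref{main} to $X_q\times BG$.
Then $G$ acts trivially on $A$, so it lies in the second factor of
(\ref{product}). Its index in $\BrPic(\cC)$ is $|\Pic(A,q)|$, which
equals $|O(A,q)|$ by Theorem \ref{eno}. Hence $G$ is the whole second
factor.
\end{proof}

For example, the simply connected admissible space with $A=\Z/3$ and
$q\neq 1$ is of the form $\sO(\cC)$, but not of the form $\sB(\cC)$. On
the other hand, if $A$ is cyclic and $q=1$, then $\Sigma(A,q)$ has one
element. So every admissible space with such a pair $(A,q)$ is a
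Brauer-Picard space, whatever $G$, $\kappa$ and $\lambda$ may be. For
general $(A,q)$, we leave open the question of which admissible spaces
are themselves Brauer-Picard spaces, and not only finite coverings of
one.

\end{document}
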